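\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sma}{\wedge}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ti}{\widetilde}
\newcommand{\Sip}{\Sigma^\infty_+}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

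\title[Cyclotomic duality and the fundamental group]{Cyclotomic duality for free loop spaces with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich proved that $\Sip LX$ is the functional dual of $THH(DX)$, as a cyclotomic spectrum, when $X$ is finite and simply-connected. We treat every fundamental group, replacing $DX$ by the category $\cP(X)$ of parametrized spectra with finite fibers. For a connected finite complex, the cyclotomic duality holds exactly when $\pi_1X$ is finite, and no other choice of Koszul dual does better. For every connected finite-dimensional $X$, the dual of $THH(\cP(X))$ is cyclotomic, and its $p$-completion is given by the free loop space of the profinite completion of $X$. We also prove the duality for a class of smooth ring spectra, and extend it from the circle to all finite $G$-complexes.
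\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The topological Hochschild homology of the spherical group ring $\Sip\Omega X$ is the suspension spectrum of the free loop space $LX$. Its cyclotomic structure determines $TC(X)$, the main tool for computing Waldhausen's $A(X)$ \cite{bhm}. One can also reach $LX$ through functions on $X$. Jones did this with cochains \cite{jones}, and Cohen, Kuhn \cite{kuhn} and Campbell \cite{campbell} did it with the ring spectrum $DX=F(X_+,\Sph)$. For a finite simply-connected complex they obtain an equivalence
\begin{equation}\label{eq:old}
\Sip LX\simeq D(THH(DX)).
\end{equation}
Malkiewich \cite[Thm 1.1]{mal} showed that the right-hand side is a cyclotomic spectrum and that \eqref{eq:old} is an equivalence of cyclotomic spectra. His proof uses a tower whose layers become highly connected because $\pi_1X$ is trivial.

Without that hypothesis \eqref{eq:old} is false. If $X$ is the Poincar\'e homology sphere, then $DX\simeq DS^3$, while $LX$ has nine components. So $DX$ has to be enlarged. It is the endomorphism ring of the constant object in the stable category $\cP(X)$ of spectra parametrized over $X$ with finite fibers. For connected $X$, any exact functor $\cD\to\cP(X)$ from a small stable category gives a duality map
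\[ \delta:\Sip LX\ra D(THH(\cD)), \]
defined in section \ref{sec:pairing}. This includes every ring spectrum that acts on a finite spectrum commuting with an action of $\Omega X$. In this sense $\cP(X)$ is the universal Koszul dual of $\Sip\Omega X$.

Write $\pi=\pi_1X$. When $\pi$ is finite, the fiberwise suspension spectrum $\Sph[\pi]$ of the universal cover $\ti X$ lies in $\cP(X)$. We denote its endomorphism ring by $D\ti X\rtimes\pi$. As a spectrum it is a wedge of $|\pi|$ copies of $D\ti X$, and for $\pi=1$ it is the ring $DX$. Our first theorem gives the exact range of the duality among finite complexes.

\begin{thm}\label{thm:finite}
For a connected finite CW complex $X$, the following are equivalent.
\begin{enumerate}
\item The group $\pi$ is finite.
\item The map $\delta:\Sip LX\to D(THH(\cP(X)))$ is an equivalence of cyclotomic spectra.
\item For some exact functor $\cD\to\cP(X)$, the map $\delta$ is an equivalence of underlying spectra.
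\end{enumerate}
When these hold, $\delta$ also gives an equivalence of cyclotomic spectra
\[ \Sip LX\simeq D(THH(D\ti X\rtimes\pi)), \]
and hence of genuine and geometric $C_n$-fixed points for all $n$.
\end{thm}

No prime is inverted and no completion is taken. The theorem applies, for instance, to real projective spaces of dimension at least two, to lens spaces, and to all connected compact semisimple Lie groups.

Our second theorem says what the dual is for an arbitrary fundamental group, and it allows $X$ to have infinitely many cells. A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite. It is \emph{$p$-finite} if these groups are moreover $p$-groups.

\begin{thm}\label{thm:profinite}
Let $X$ be any connected finite-dimensional CW complex. Then $D(THH(\cP(X)))$ and $D(THH(DX))$ are cyclotomic spectra. For each prime $p$ there are equivalences of cyclotomic spectra under $\Sip LX$
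\begin{align*}
D(THH(\cP(X)))^\wedge_p&\simeq\lim_{X\to Y,\ Y\ \pi\textup{-finite}}(\Sip LY)^\wedge_p,\\
D(THH(DX))^\wedge_p&\simeq\lim_{X\to Y,\ Y\ p\textup{-finite}}(\Sip LY)^\wedge_p.
\end{align*}
\end{thm}

Thus $\cP(X)$ sees the free loops in the profinite completion of $X$, while $DX$ sees those in the pro-$p$ completion.

In place of a connectivity estimate, we use a finite $C_n$-equivariant filtration of $THH$ that comes from the skeleta of $X$. The same argument works for other ring spectra. Recall that $A$ is \emph{smooth} if it is perfect as a bimodule over itself. Let $\Fin(A)$ be the category of left $A$-modules that are finite as spectra.

\begin{thm}\label{thm:smooth}
Let $A$ be a smooth connective ring spectrum whose homotopy groups are finitely generated abelian groups. Let $\cD\subset\Fin(A)$ be a thick subcategory, and suppose that the localizing subcategory generated by $\cD$ contains $H\pi_0A$. Then
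\[ \delta:THH(A)\ra D(THH(\cD)) \]
is an equivalence of cyclotomic spectra.
\end{thm}

If such an $A$ is augmented and $\pi_0A=\Z$, we may let $\cD$ be generated by $\Sph$. We get a cyclotomic equivalence $THH(A)\simeq D(THH(\End_A(\Sph)))$. For these rings this answers Campbell's question about the cyclic structure of his duality \cite[\S1.1]{campbell}.

Finally, the circle can be replaced by other spaces. Let $G$ be a finite group and $K$ a simplicial $G$-set with finitely many nondegenerate simplices. For a finite complex $X$, the tensor $K\otimes DX$ is a genuine $G$-spectrum; see section \ref{sec:K}.

\begin{thm}\label{thm:K}
Let $X$ be any finite CW complex.
\begin{enumerate}
\item For every $H\leq G$ we have $\Phi^HD(K\otimes DX)\simeq D((K/H)\otimes DX)$.
\item For each prime $p$ there is an equivalence of genuine $G$-spectra
\[ D(K\otimes DX)^\wedge_p\simeq\lim_{X\to Y,\ Y\ p\textup{-finite}}(\Sip\Map(K,Y))^\wedge_p. \]
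\item If $X$ is $d$-connected with $d\geq\max(1,\dim K)$, then $\Sip\Map(K,X)\to D(K\otimes DX)$ is an equivalence of genuine $G$-spectra.
\end{enumerate}
\end{thm}

Several nonequivariant results precede these. \'Angel, Backelin and Uribe \cite{abu} relate the smash product of a cochain algebra with a finite group to the free loops of the quotient. Modules that are finite over the base appear as a Koszul dual in Blumberg and Mandell's geometric Swan theory \cite{bmkoszul}. Over a field they appear in Booth, Goodbody and Opper's work on reflexivity \cite{bgo}, which allows $\pi$ to be a finite $p$-group in characteristic $p$. Ayala and Francis \cite{af} enlarge the Koszul dual in a different way, to a formal moduli problem. The appearance of the pro-$p$ completion in Theorems \ref{thm:profinite} and \ref{thm:K} is, nonequivariantly, a consequence of known convergence theorems \cite{dwyer,shipley,dag}, and for the circle it is used in \cite{bhls}. There our contribution is the equivariant structure.

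We also borrow two ideas of proof. Cellular approximation is used to study double centralizers in \cite{dgi}. The reduction of the $C_n$-action on a Hochschild complex to tensor powers, by means of a finite bimodule resolution, is modeled on Kaledin's argument in \cite{kaledin}.

Section \ref{sec:review} fixes conventions and defines $\delta$. Section \ref{sec:tame} gives a criterion for geometric fixed points to commute with duals. Section \ref{sec:modules} applies it to $THH$ and proves Theorem \ref{thm:smooth}. Theorems \ref{thm:profinite} and \ref{thm:finite} are proved in section \ref{sec:loops}, and Theorem \ref{thm:K} in section \ref{sec:K}.

\section{Review of cyclotomic spectra and duality pairings.}\label{sec:review}

We work with $\infty$-categories, and all limits, colimits, coends and function spectra are derived. We pass to orthogonal spectra only to filter smash powers. A spectrum is \emph{$k$-connective} if its homotopy groups vanish below degree $k$. For a $G$-spectrum we ask this of the fixed points of every subgroup.

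\subsection{Cyclotomic spectra.}

We consider genuine $S^1$-spectra up to $\cF$-equivalence, meaning equivalence on $C_n$-fixed points for all $n$. Let $\phi_n$ be the geometric fixed point functor $\Phi^{C_n}$ followed by the identification $S^1\cong S^1/C_n$. A \emph{pre-cyclotomic} spectrum $T$ has compatible maps $c_n:\phi_nT\to T$. It is \emph{cyclotomic} if they are $\cF$-equivalences \cite{bmcyc}. We use the following facts.

\begin{enumerate}
\item[(C1)] Geometric fixed points detect $\cF$-equivalences, and $c_{mn}\simeq c_m\circ\phi_m(c_n)$. So $T$ is cyclotomic once every $c_n$ is an underlying equivalence. Likewise, a map of cyclotomic spectra is an $\cF$-equivalence once it is an underlying equivalence.
\item[(C2)] A limit of pre-cyclotomic spectra is pre-cyclotomic, through the maps $\phi_n\lim\to\lim\phi_n$. This applies to $T^\wedge_p=\lim_jT/p^j$.
\item[(C3)] If $T$ is cyclotomic, then $DT=F(T,\Sph)$ is pre-cyclotomic, through the canonical maps $\phi_nDT\to D\phi_nT\simeq DT$. A cyclotomic map $T'\sma T\to\Sph$ is adjoint to a pre-cyclotomic map $T'\to DT$ \cite[\S5.1]{mal}.
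\item[(C4)] The cyclic bar construction of a cofibrant spectral category is cyclotomic \cite{abghlm}, \cite[\S4.2]{mal}. It preserves smash products and filtered colimits, and it inverts Morita equivalences by \cite{bmloc} and (C1). So $THH$ is a symmetric monoidal functor from small stable categories, up to Morita equivalence, to cyclotomic spectra (cf.\ \cite{bgt}).
\item[(C5)] There is an equivalence of cyclotomic spectra $THH(\Sip\Omega Y)\simeq\Sip LY$, natural in the based connected space $Y$ \cite{bhm}.
\end{enumerate}

\subsection{The duality map.}\label{sec:pairing}

Let $A$ be a ring spectrum and $\cD\to\Fin(A)$ an exact functor. The action of $A$ on underlying spectra gives a spectral functor $A\sma\cD\to\Fin(\Sph)$. By (C4) we get a cyclotomic map
\[ THH(A)\sma THH(\cD)\ra THH(\Fin(\Sph))\simeq\Sph. \]
Its adjoint is the pre-cyclotomic map $\delta:THH(A)\to D(THH(\cD))$. It is natural in $\cD$ and under restriction along ring maps.

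Now suppose that $\cD\subset\Fin(A)$ is a thick subcategory. We need a nonequivariant version of $\delta$ with coefficients. To an $A$-bimodule $M$ we associate the $\cD$-bimodule
\[ M^\sharp(P,P')=\Hom_A(M\sma_AP,P'). \]
The functor $M\mapsto M^\sharp$ is exact and contravariant, and $A^\sharp=\cD$. Since $M^\sharp(P,P')$ is the spectrum of bimodule maps $M\to F(P,P')$, evaluation gives a pairing
\begin{equation}\label{eq:pairing}
THH(A;M)\sma THH(\cD;M^\sharp)\ra THH(\Fin(\Sph))\simeq\Sph.
\end{equation}
Its adjoint $\delta_M:THH(A;M)\to D(THH(\cD;M^\sharp))$ is natural in $M$, and $\delta_A=\delta$.

\begin{df}
For an $A$-module $N$, set
\[ C(\cD)=\int^{P\in\cD}DP\sma P,\qquad \Cell_\cD(N)=\int^{P\in\cD}\Hom_A(P,N)\sma P. \]
Both are $A$-modules through the factor $P$. Evaluation gives a map of spectra $\epsilon:C(\cD)\to\Sph$ and a map of $A$-modules $\Cell_\cD(N)\to N$. By the Yoneda lemma the second map is an equivalence for $N\in\cD$.
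\end{df}

\begin{lem}\label{lem:free}
Let $J$ be a wedge of copies of $\Sph$, and let $M=A\sma J\sma A$.
\begin{enumerate}
\item We have $M^\sharp(P,P')\simeq DJ\sma DP\sma P'$. The pairing \eqref{eq:pairing} is the smash product of $J\sma DJ\to\Sph$ with
\[ A\sma C(\cD)\ra C(\cD)\overset\epsilon\ra\Sph. \]
\item For a spectrum $E$, the resulting map $C(\cD)\sma E\to F(A,E)$ is the map $\Cell_\cD(N)\to N$ for the coinduced module $N=F(A,E)$.
\item The map $DJ\sma H\Fp\to F(J,H\Fp)$ is an equivalence. In particular $H_*(DJ;\Fp)$ is concentrated in degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M^\sharp(P,P')=F(J,F(P,P'))$, and $P$ and $P'$ are finite spectra. This gives the formula. Inserting the unit into the last factor of $M$ and including the $0$-simplices gives an equivalence $A\sma J\to THH(A;M)$. On these $0$-simplices the pairing evaluates on $J$, lets $A$ act on $P'$, and takes the trace. This proves (1).

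For (2), note that $\Hom_A(P,F(A,E))\simeq DP\sma E$. Both maps are $A$-linear, and both correspond to $\epsilon\sma E$ under the coinduction adjunction.

For (3), the map $DJ\sma E\to F(J,E)$ is an equivalence for finite $E$, and both sides preserve connectivity in $E$. Now use that $H\Fp$ has finite skeleta.
\end{proof}

\subsection{Changing coefficients.}

Call an exact functor $\Psi$ from spectra to spectra \emph{convergent} if $\Psi(E)\simeq\lim_k\Psi(\tau_{\leq k}E)$ for all $E$. The functor $F(Z,-)$ is always convergent, and $Z\sma-$ is convergent when $Z$ is bounded below. A limit of convergent functors is convergent.

\begin{lem}\label{lem:postnikov}
If a natural transformation of convergent functors is an equivalence at $H\Fp$, then it is an equivalence at $\Sph/p$. If it is an equivalence at $H\Z$, then it is an equivalence at $\Sph$.
\end{lem}

\begin{proof}
The Postnikov sections of $\Sph/p$ lie in the thick subcategory generated by $H\Fp$. Those of $\Sph$ lie in the one generated by $H\Z$.
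\end{proof}

\section{Functional duals, smash powers, and geometric fixed points.}\label{sec:tame}

In this section $G$ is a finite group, and $G$-spectra are genuine \cite{lms}. Let $\ti E$ be the based $G$-complex with $\ti E^G=S^0$ and $\ti E^H\simeq *$ for $H\neq G$, so that $\Phi^GT=(T\sma\ti E)^G$. We choose it with finite skeleta $\ti E_k$. For instance, take the unreduced suspension of the realization of $[q]\mapsto(\coprod_{H\neq G}G/H)^{q+1}$.

\subsection{A criterion for commuting $\Phi^G$ with duals.}

\begin{df}
A $G$-spectrum $T$ is \emph{tame} if the canonical map $\Phi^GDT\to D\Phi^GT$ is an equivalence. It is \emph{bounded} if there is an integer $d$ such that $F(T,E)$ is $(-d)$-connective for every connective $G$-spectrum $E$.
\end{df}

Both conditions define thick subcategories.

\begin{prop}\label{prop:tame}
If $T/p$ is bounded for every prime $p$ dividing $|G|$, then $T$ is tame.
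\end{prop}

\begin{proof}
For $G$-spectra $E$ and $Z$, consider the assembly map
\[ \theta(E,Z):F(T,E)\sma Z\ra F(T,E\sma Z). \]
We have $F(T,\Sigma^\infty\ti E)^G\simeq D\Phi^GT$, and the $G$-fixed points of $\theta(\Sph,\ti E)$ give the map in question. Put $n=|G|$ and $E_1=\prod_{p\mid n}\Sph^\wedge_p$, and let $E_0$ be the fiber of $\Sph\to E_1$. It is enough to show that $\theta(E_0,\ti E)$ and $\theta(E_1,\ti E)$ are equivalences.

Since $n$ acts invertibly on $E_0$, the map $\theta(E_0,Z)$ is unchanged when $Z$ is replaced by $Z[1/n]$. It is an equivalence for $Z=\Sph$, and so for $\Sph[1/n]$ and its retracts. The idempotent at $G$ in the Burnside ring, with $n$ inverted, exhibits $\Sigma^\infty\ti E[1/n]$ as such a retract. So $\theta(E_0,\ti E)$ is an equivalence.

Next let $E$ be $n$-complete and $k$-connective. Then $F(T,E)$ is $n$-complete. By hypothesis its reduction mod each $p\mid n$ is $(k-d)$-connective, for a constant $d$. So $F(T,E)$ is itself $(k-d)$-connective. This applies to $E_1$. It also applies to $E_1\sma\ti E/\ti E_k$, which is $n$-complete because $\ti E$ has finite skeleta. Therefore the source and target of $\theta(E_1,\ti E/\ti E_k)$ are both $(k-d)$-connective. The map $\theta(E_1,\ti E_k)$ is an equivalence since $\ti E_k$ is finite. So the cofiber of $\theta(E_1,\ti E)$ is $(k-d)$-connective for every $k$, and it vanishes.
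\end{proof}

\subsection{Smash powers.}

Let $N^GZ$ be the Hill--Hopkins--Ravenel norm of a spectrum $Z$, that is, its smash power indexed by $G$. We recall three properties from \cite[App.\ A, B]{hhr}. First, $\Phi^HN^GZ\simeq Z^{\sma[G:H]}$. Second, the norm of a wedge expands by the distributive law. Third, a filtration of a cofibrant orthogonal spectrum by cofibrations induces an equivariant filtration of its norm by total degree. The associated graded of that filtration is the norm of the associated graded.

\begin{prop}\label{prop:norm}
If $H_*(Z;\Fp)$ is bounded above for every prime $p$ dividing $|G|$, then $N^GZ$ is tame.
\end{prop}

\begin{proof}
Fix such a prime, and let $Z'$ be the fiber of $Z\to Z[1/p]$. The map $(N^GZ')/p\to(N^GZ)/p$ is an equivalence on all geometric fixed points, so it is an equivalence. By Proposition \ref{prop:tame} it suffices to show that $N^GZ'$ is bounded.

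The groups $H_k(Z';\Z)$ are $p$-power torsion, and they have no element of order $p$ for large $k$. So they vanish for large $k$. Choose $d\geq0$ with $H^k(Z';M)=0$ for all $k\geq d$ and all abelian groups $M$. Working up a Postnikov tower, we see that every map from $Z'$ to a $(d+1)$-connective spectrum is null.

Put $Z_0=Z'$, and obtain $Z_{j+1}$ from $Z_j$ by coning off all homotopy classes of degree at most $d$. The colimit $Z_\infty$ is $(d+1)$-connective. So $Z'$ is a retract of the fiber $W$ of $Z'\to Z_\infty$. The fibers of the maps $Z'\to Z_j$ form an exhaustive filtration of $W$, starting at zero. Its quotients are wedges of spheres of dimension at most $d$.

It follows that $N^GW$ has an exhaustive increasing filtration whose quotients are wedges of spectra
\[ G_+\sma_HS^{m\rho_H},\qquad m\in\Z,\quad m|H|\leq d|G|, \]
where $\rho_H$ is the regular representation. The dual of each of these is $(-d|G|)$-connective. Thus for connective $E$, the spectrum $F(N^GW,E)$ is the limit of a tower of $(-d|G|)$-connective spectra. It is therefore $(-d|G|-1)$-connective. So $N^GW$ is bounded, and so is its retract $N^GZ'$.
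\end{proof}

\subsection{Inverse limits.}

\begin{lem}\label{lem:limit}
Let $\{T_i\}$ be a cofiltered system of connective $G$-spectra with every $\pi_k^HT_i$ finite. Then $\Phi^G\lim T_i\to\lim\Phi^GT_i$ is an equivalence.
\end{lem}

\begin{proof}
Cofiltered systems of finite groups have no higher limits. So homotopy groups commute with the limit of the $T_i$. They also commute with the limit of the $T_i\sma\ti E/\ti E_k$, whose homotopy groups are again finite. Hence the map $(\lim T_i)\sma Z\to\lim(T_i\sma Z)$ has $k$-connective source and target for $Z=\ti E/\ti E_k$. It is an equivalence for $Z=\ti E_k$. As $k$ is arbitrary, it is an equivalence for $Z=\ti E$. Now take $G$-fixed points.
\end{proof}

\section{Finite modules and the cyclic bar construction.}\label{sec:modules}

\subsection{When the dual of $THH$ is cyclotomic.}

\begin{df}
A ring spectrum $A$ has \emph{finite bimodule dimension} if it lies in the thick subcategory of bimodules generated by the $A\sma J\sma A$, where $J$ runs over wedges of copies of $\Sph$.
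\end{df}

Every smooth ring spectrum has this property.

\begin{thm}\label{thm:cyclotomic}
Let $A$ have finite bimodule dimension, and let $\cD\subset\Fin(A)$ be thick. If $H_*(C(\cD);\Fp)$ is bounded above for each prime $p$, then $D(THH(\cD))$ is cyclotomic.
\end{thm}

\begin{proof}
By (C1) and (C3), we must show that $THH(\cD)$ is tame as a $C_n$-spectrum for every $n$.

Model $\cD$ by a cofibrant spectral category, and let $M$ be a pointwise cofibrant $\cD$-bimodule. We use the $n$-fold construction $U^n(M)$ of Lindenstrauss and McCarthy \cite{lm}, in the orthogonal model of \cite{clmpz}. It is the realization of a simplicial orthogonal $C_n$-spectrum. The $q$-simplices are a wedge, over circular lists of $n(q+1)$ objects, of smash products consisting of $n$ blocks $M\sma\cD^{\sma q}$. Faces and degeneracies act in all blocks at once, and $C_n$ rotates the blocks.

This simplicial spectrum is Reedy cofibrant for the $h$-cofibrations, and each level is a wedge of spectra induced from norms of cofibrant spectra. So $U^n$ takes equivalences of pointwise cofibrant bimodules to genuine $C_n$-equivalences. It has three further properties, each of which holds at every simplicial level and passes to the realization.
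\begin{enumerate}
\item[(a)] $U^n(\cD)$ is the realization of the $n$-fold edgewise subdivision of the cyclic bar construction. So it is $THH(\cD)$ as a $C_n$-spectrum.
\item[(b)] A finite filtration of $M$ by cofibrations induces a finite equivariant filtration of $U^n(M)$, by total degree in the $n$ copies of $M$. Its associated graded is $U^n(\operatorname{gr}M)$.
\item[(c)] If $M(P,P')=V(P)\sma W(P')$ for cofibrant modules $V$ and $W$, then regrouping the factors gives $U^n(M)\cong N^{C_n}B(V,\cD,W)$. Here $B$ is the two-sided bar construction.
\end{enumerate}

Apply $(-)^\sharp$ to the hypothesis on $A$. By Lemma \ref{lem:free}, the bimodule $\cD=A^\sharp$ is a homotopy retract of a finitely filtered bimodule $M$ with
\[ (\operatorname{gr}M)(P,P')\simeq J'\sma DP\sma P'. \]
Here $J'$ is a finite wedge of shifts of spectra $DJ$, so its mod $p$ homology is bounded. We may take $M$ cofibrant and filtered by cofibrations. By (c),
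\[ U^n(\operatorname{gr}M)\simeq N^{C_n}(J'\sma C(\cD)), \]
which is tame by Proposition \ref{prop:norm}. By (b), $U^n(M)$ is a finite extension of wedge summands of this spectrum, so it is tame. By (a), $THH(\cD)$ is a retract of $U^n(M)$.
\end{proof}

\subsection{Koszul duality for smooth ring spectra.}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $A$ is smooth, each $P\in\cD$ lies in the thick subcategory generated by $A\sma P$. So $P$ is a compact $A$-module, and $\Cell_\cD$ preserves colimits. Therefore $\Cell_\cD(N)\to N$ is an equivalence on the localizing subcategory generated by $\cD$. That subcategory contains $H\pi_0A$, and so it contains every module concentrated in one degree. It then contains every bounded above module, since such a module is the colimit of its connective covers.

Apply this to $N=F(A,H\Z)$. By Lemma \ref{lem:free}(2) we get an equivalence
\begin{equation}\label{eq:coalgebra}
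C(\cD)\sma H\Z\overset\sim\ra F(A,H\Z).
\end{equation}
So the homology of $C(\cD)$ is bounded above, and $D(THH(\cD))$ is cyclotomic by Theorem \ref{thm:cyclotomic}.

The homology of $A$ is finitely generated in each degree. Taking the $\Z$-linear dual of \eqref{eq:coalgebra} therefore shows that $A\sma E\to F(C(\cD),E)$ is an equivalence for $E=H\Z$. By Lemma \ref{lem:postnikov} it is an equivalence for $E=\Sph$. By Lemma \ref{lem:free}(1), this says that $\delta_M$ is an equivalence for $M=A\sma A$. The source and target of $\delta_M$ are exact in $M$, and $A$ is smooth, so $\delta_A=\delta$ is an underlying equivalence. We conclude by (C1).
\end{proof}

\section{The equivariant duality for free loop spaces.}\label{sec:loops}

Let $X$ be a based, connected, finite-dimensional CW complex, and put $A=\Sip\Omega X$. We identify $A$-modules with spectra parametrized over $X$, so that $\Fin(A)=\cP(X)$. Write $\Gamma_X$ for the spectrum of sections. For $P\in\cP(X)$ we have
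\begin{equation}\label{eq:sections}
\Hom_A(P,N)\simeq\Gamma_X(DP\sma N),
\end{equation}
where the dual and the smash product are fiberwise.

Bimodules over $A$ are spectra over $X\times X$, and $A$ is the pushforward of $\Sph$ along the diagonal. The skeleta of $X$ give it a finite filtration. The $k$th quotient is a wedge of copies of $\Sigma^kA\sma A$, one for each $k$-cell. So $A$ has finite bimodule dimension, and it is smooth if $X$ is finite.

\subsection{Approximation by spaces with finite homotopy groups.}

Fix a prime $p$. We prove the two halves of Theorem \ref{thm:profinite} together, using the following notation.
\begin{enumerate}
\item[(I)] $\cD=\cP(X)$. A space is \emph{small} if it has finitely many components and each of its homotopy groups is finite.
\item[(II)] $\cD$ is the thick subcategory generated by the constant object $\Sph$, so that $THH(\cD)\simeq THH(DX)$. A space is \emph{small} if it has finitely many components and each of its homotopy groups is a finite $p$-group.
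\end{enumerate}
A small space may have infinitely many nonzero homotopy groups. This freedom is needed in Lemma \ref{lem:sections}.

Small spaces are closed under finite limits. Let $\cI$ be the category of maps $X\to Y$ that are onto on $\pi_1$, with $Y$ small and connected. Any map from $X$ to a small space factors universally through an object of $\cI$, namely a finite cover of one component. So $\cI$ has finite limits, hence is cofiltered, and it is coinitial among all small spaces under $X$. Limits and colimits over $Y$ will be indexed by $\cI$, or by a slice $\cI_{/Y_0}$. We suppress pullbacks from the notation.

\begin{lem}\label{lem:sections}
Suppose given a spectrum $\cE_Y$ over each $Y\in\cI_{/Y_0}$, with coherent maps $\cE_Y\to\cE_{Y'}$ over $Y'$ for $Y'\to Y$. Suppose that every homotopy group of the fibers is a finite $p$-group. Then
\[ \colim_Y\Gamma_Y(\cE_Y)\ra\colim_Y\Gamma_X(\cE_Y) \]
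is an equivalence.
\end{lem}

\begin{proof}
After shifting, it is enough to check this on $\pi_0$. A section of $\cE_Y$ over $X$ is a lift of $X\to Y$ to the total space of the fibration $\Omega^\infty\cE_Y$. That total space is small, so the lift factors through some $Y'\in\cI$. The tautological section over $Y'$ restricts to the given one. This proves surjectivity.

Now let $s$ be a section over $Y$ that is null over $X$. Then $X\to Y$ lifts to the space of pairs consisting of a point $y\in Y$ and a nullhomotopy of $s(y)$. This space is also small, so $s$ becomes null over some $Y'\in\cI$.
\end{proof}

Let $\cD'\subset\cD$ be the thick subcategory generated by the objects $P/p$ with $P\in\cD$. For $Y\in\cI$, put $B_Y=\Sip\Omega Y$. Let $\cD_Y\subset\cP(Y)=\Fin(B_Y)$ consist of the objects whose pullback to $X$ lies in $\cD'$.

\begin{lem}\label{lem:categories}
The functor $\colim_Y\cD_Y\to\cD'$ is a Morita equivalence. For every $\cD$-bimodule $M$, the map $THH(\cD';M)\to THH(\cD;M)$ is an equivalence mod $p$.
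\end{lem}

\begin{proof}
The fibers of objects $P,P'\in\cD_{Y_0}$ are finite $p$-power torsion spectra. So Lemma \ref{lem:sections} applies to $DP\sma P'$, and it shows that the functor is fully faithful. It remains to see that its image contains generators. In case (II), $\cD'$ is generated by $\Sph/p$, which is pulled back from a point. In case (I), an object $P/p$ with fiber $Z$ is classified by a map $X\to B\Aut(Z)$. This space is small because $F(Z,Z)$ has finite homotopy groups.

For the second claim, both sides preserve colimits in $M$. So we may assume that $M(P,P')=\cD(P,P_1)\sma\cD(P_0,P')$. Then $M/p$ has the same form, with $P_1$ replaced by $P_1/p\in\cD'$. By the Yoneda lemma, both sides mod $p$ are $\cD(P_0,P_1/p)$.
\end{proof}

\subsection{The mod $p$ homology of $THH(\cD)$.}

For a space $Z$, write $C^*(Z)=F(Z_+,H\Fp)$. Let $N_Y=F(B_Y,H\Fp)=C^*(\Omega Y)$ be the coinduced $B_Y$-module. It is bounded above, and its homotopy groups are finite. The pairings $B_Y\sma C(\cD_Y)\to\Sph$ give a map
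\[ \kappa:C(\cD')\sma H\Fp\simeq\colim_YC(\cD_Y)\sma H\Fp\ra\colim_YN_Y. \]

\begin{prop}\label{prop:kappa}
The map $\kappa$ is an equivalence. In particular $H_*(C(\cD);\Fp)$ vanishes in positive degrees.
\end{prop}

\begin{proof}
By Lemma \ref{lem:free}(2), $\kappa$ is the composite
\[ \colim_Y\Cell_{\cD_Y}(N_Y)\ra\colim_Y\Cell_{\cD'}(N_Y)\ra\colim_YN_Y. \]
The first term is formed in $B_Y$-modules and the second in $A$-modules. For $P\in\cD_{Y_0}$, Lemma \ref{lem:sections} with $\cE_Y=DP\sma N_Y$ gives
\[ \colim_Y\Hom_{B_Y}(P,N_Y)\simeq\colim_Y\Hom_A(P,N_Y). \]
Coends commute with filtered colimits of categories and coefficients. So the first map is an equivalence by Lemma \ref{lem:categories}.

Call an $A$-module $N$ \emph{good} if $\Cell_{\cD'}(N)\to N$ is an equivalence. We must show that $N_Y$ is good. Good modules form a thick subcategory containing $\cD'$. Suppose that $N$ is the colimit of a sequence of good modules $N_k$, and that the cofibers $N/N_k$ become arbitrarily connective, or arbitrarily coconnective. Since $X$ is finite-dimensional, \eqref{eq:sections} shows that the spectra $\Hom_A(P,N/N_k)$ do the same for each $P\in\cD'$. So $\Hom_A(P,-)$ preserves this colimit, and $N$ is good.

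Apply this to the connective covers of $N_Y$. We are reduced to showing that a finite $\Fp[Q]$-module $N$, placed in degree zero, is good, where $Q=\pi_1Y$. In case (II), $Q$ is a $p$-group, so $N$ is an iterated extension of trivial modules and we may assume $Q=1$. In either case $\Sph[Q]$ now lies in $\cD$.

The homotopy groups of $\Sph[Q]$ are finitely generated. So $N$ has a CW structure as an $\Sph[Q]$-module with finite skeleta $N_k$. These skeleta lie in $\cD$, so $N_k/p$ lies in $\cD'$, and hence $N/p$ is good. Since $p$ acts as zero on $N$, the module $N$ is a retract of $N/p$, and it is good as well.

The last sentence of the proposition follows because $C(\cD')\to C(\cD)$ is an equivalence mod $p$, by Lemma \ref{lem:categories}.
\end{proof}

\begin{prop}\label{prop:homology}
The duality pairings of the rings $B_Y$ induce an equivalence
\[ THH(\cD')\sma H\Fp\overset\sim\ra\colim_YC^*(LY). \]
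\end{prop}

\begin{proof}
For an $A$-bimodule $M$, put $M_Y=B_Y\sma_AM\sma_AB_Y$. The $\cD_Y$-bimodule $(M_Y)^\sharp$ is the restriction of $M^\sharp$. So the pairings \eqref{eq:pairing} for $B_Y$ give a map
\[ \kappa_M:\colim_YTHH(\cD_Y;M^\sharp)\sma H\Fp\ra\colim_YF(THH(B_Y;M_Y),H\Fp). \]
Both sides are exact in $M$. For $M=A\sma J\sma A$, Lemma \ref{lem:free}(1) identifies $\kappa_M$ with $DJ\sma\kappa$, followed by the colimit of the maps $DJ\sma N_Y\to F(J,N_Y)$. These last maps are equivalences by Lemma \ref{lem:free}(3), since $N_Y$ is a wedge of shifts of $H\Fp$ with finitely many in each degree. So $\kappa_M$ is an equivalence for these $M$. As $A$ has finite bimodule dimension, $\kappa_A$ is an equivalence.

The multiplication $A_Y=B_Y\sma_AB_Y\to B_Y$ gives a commuting square
\[ \xymatrix{
\colim_YTHH(\cD_Y)\sma H\Fp\ar[r]\ar[d]&\colim_YF(THH(B_Y),H\Fp)\ar[d]\\
\colim_YTHH(\cD_Y;A^\sharp)\sma H\Fp\ar[r]^-{\kappa_A}&\colim_YF(THH(B_Y;A_Y),H\Fp).} \]
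Its top map is the one in the statement. The left map is an equivalence by Lemma \ref{lem:categories}. We have
\[ THH(B_Y;A_Y)\simeq THH(A;B_Y)\simeq\Sip(X\times_YLY), \]
so the right map is the colimit of the restrictions $C^*(LY)\to C^*(X\times_YLY)$. This is an equivalence by Lemma \ref{lem:sections}, applied to the fiberwise cochains of $LY\to Y$.
\end{proof}

\subsection{The profinite free loop space.}

\begin{proof}[Proof of Theorem \ref{thm:profinite}]
Proposition \ref{prop:kappa} holds at every prime. So $D(THH(\cD))$ is cyclotomic by Theorem \ref{thm:cyclotomic}.

Now fix $p$, and put $\Lambda=\lim_Y\Sip LY$. The maps $\delta:THH(B_Y)\to D(THH(\cD_Y))$ are natural in $Y$. Taking their limit, we get pre-cyclotomic maps
\begin{equation}\label{eq:zigzag}
\Lambda\ra D(THH(\cD'))\longleftarrow D(THH(\cD)).
\end{equation}
These are maps under $\Sip LX$, by the naturality of $\delta$ along $A\to B_Y$. We claim that both are $\cF$-equivalences mod $p$.

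By Lemma \ref{lem:categories} and (C1), the map $THH(\cD')/p\to THH(\cD)/p$ is an $\cF$-equivalence. This proves the claim for the right-hand map. It also shows that $D(THH(\cD'))/p$ is cyclotomic.

For the left-hand map, note that each $LY$ is small, so its homology is finitely generated in each degree. The $\Fp$-linear dual of Proposition \ref{prop:homology} therefore says that
\[ \lim_Y(E\sma LY_+)\ra F(THH(\cD'),E) \]
is an equivalence for $E=H\Fp$. By Lemma \ref{lem:postnikov} it is an equivalence for $E=\Sph/p$. So the left-hand map is an underlying equivalence mod $p$.

By the tom Dieck splitting, $(\Sip LY)^{C_n}$ is the wedge of the spectra $\Sip(LY)_{hC_m}$ for $m\mid n$. So the cyclotomic spectra $(\Sip LY)/p^j$ are connective and have finite equivariant homotopy groups. By Lemma \ref{lem:limit}, both $\Lambda/p$ and $\Lambda^\wedge_p$ are cyclotomic. The claim now follows from (C1). Hence the $p$-completion of \eqref{eq:zigzag} consists of equivalences of cyclotomic spectra.

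It remains to compare index categories. For a small space $Y$, the map $\Sip LY\to\lim_k\Sip L(\tau_{\leq k}Y)$ is an $\cF$-equivalence, because its terms approximate $\Sip LY$ through increasing ranges on all fixed points. The Postnikov tower of $Y$ is coinitial among truncated small spaces under $Y$. So $\Lambda$ is also the limit over the truncated small spaces under $X$. These are the $\pi$-finite spaces in case (I) and the $p$-finite spaces in case (II).
\end{proof}

\subsection{The exact range of the duality.}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $\pi$ is finite. The ring $A$ is smooth and connective. Its homotopy groups are finitely generated, because $\Omega X\simeq\pi\times\Omega\ti X$ and $\ti X$ is a simply-connected finite complex. Also $H\pi_0A=H\Z\sma\Sph[\pi]$ lies in the localizing subcategory generated by $\Sph[\pi]$. So Theorem \ref{thm:smooth} applies to every thick subcategory of $\cP(X)$ that contains $\Sph[\pi]$. The largest of these gives (2). The smallest is Morita equivalent to $D\ti X\rtimes\pi$, and gives the last assertion.

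Clearly (2) implies (3). Assume (3), fix a prime $p$, and put $T=THH(\cD)$. Then $\delta$ gives an isomorphism
\[ \Fp[\pi_0LX]\cong[T,\Sph/p]. \]
The left side is countable, since $\pi_0LX$ is the set of conjugacy classes of $\pi$. Write $T$ as a filtered colimit of finite spectra. This exhibits the right side as a cofiltered limit of finite groups. A countable profinite group is finite, so $\pi$ has finitely many conjugacy classes. Hence it has finitely many normal subgroups.

The map $\delta$ factors through $D(THH(\cP(X)))$. By Theorem \ref{thm:profinite}, the map
\[ \Fp[\pi_0LX]\ra\lim_Y\Fp[\pi_0LY] \]
is therefore injective, where $Y$ runs over $\pi$-finite spaces under $X$. Apply this to the difference of the classes of $g\neq1$ and $1$. We find that $g$ survives in a finite quotient of $\pi$. So the normal subgroups of finite index have trivial intersection. There are finitely many of them, and so $\pi$ is finite.
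\end{proof}

\begin{rmk}
Some hypothesis on $X$ is needed in Theorem \ref{thm:profinite}. For the $p$-finite space $X=K(\Z/p,2)$, Lee \cite{lee} showed that $DX\simeq\Sph$, so the formula for $D(THH(DX))^\wedge_p$ fails. Two questions are left open. For infinite $\pi$, we have identified the duals only after completing at a prime, and not rationally. We also do not know whether \eqref{eq:old} can hold for a simply-connected space that is not equivalent to a finite complex.
\end{rmk}

\section{Other mapping spaces.}\label{sec:K}

Let $G$ and $K$ be as in Theorem \ref{thm:K}, and let $X$ be a finite complex. For a finite $G$-set $S$, the smash power of $DX$ indexed by $S$ is the equivariant dual of $\Sip X^S$. Accordingly we define the genuine $G$-spectrum
\[ K\otimes DX=\big|\,[q]\mapsto D(\Sip X^{K_q})\,\big|. \]
Each $X^{K_q}$ has the homotopy type of a finite $G$-complex. So for $H\leq G$ and any $G$-spectrum $E$ we have
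\[ \Phi^H(K\otimes DX)\simeq(K/H)\otimes DX,\qquad F(K\otimes DX,E)\simeq\Tot(E\sma X^{K_\bullet}_+). \]
Since $\Map(K,X)=\Tot X^{K_\bullet}$, there is a natural map $\Sip\Map(K,X)\to D(K\otimes DX)$. Take $G=C_n$ and let $K$ be the $n$-fold subdivided circle. Then $K\otimes DX$ is $THH(DX)$, and this is the map studied in \cite[\S5.2]{mal}. Other examples are the circle with a dihedral action, and a torus with a finite group of translations.

\subsection{Cochains on cosimplicial spaces.}

Dwyer's convergence theorem \cite{dwyer} implies that $C^*$ takes finite limits of $p$-finite spaces to colimits of $E_\infty$-algebras over $\Fp$. It follows that continuous cochains take all limits of pro-$p$-finite spaces to colimits; see \cite[\S1.1, \S3.1]{dag}. We need two known consequences. For the first, compare Goodwillie \cite{goodwillie}.

\begin{lem}\label{lem:cosimplicial}
\textup{(1)} For any cosimplicial space $V^\bullet$, the realization $|C^*(V^\bullet)|$ has no cohomology in negative degrees.

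\textup{(2)} Let a finite $p$-group $W$ act on a finite simplicial set $K'$, and let $Y$ be $p$-finite. Then $|C^*((Y^{K'_\bullet})_{hW})|\simeq C^*(\Map(K',Y)_{hW})$.
\end{lem}

\begin{proof}
Pro-$p$ completion preserves cochains, and realizations of $E_\infty$-algebras are computed on underlying complexes. So $|C^*(V^\bullet)|$ is the complex of continuous cochains on a pro-space, namely the totalization of the pro-$p$ completion of $V^\bullet$. This gives (1). In (2) the spaces are already $p$-finite. Their tower of partial totalizations is eventually constant at $\Map(K',Y)_{hW}$, because $K'$ is finite-dimensional.
\end{proof}

\subsection{The duality for a finite $G$-complex.}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We use two standard reductions. First, for a $G$-spectrum $E$ and a $G$-space $Z$, isotropy separation gives a natural finite filtration of $(E\sma Z_+)^H$. Its quotients are
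\[ (\Phi^LE\sma Z^L_+)_{hW},\qquad W=N_H(L)/L, \]
one for each conjugacy class of subgroups $L\leq H$. Second, on bounded below $p$-local spectra, the transfer makes $(-)_{hW}$ a natural retract of the homotopy orbits of a Sylow $p$-subgroup.

For (1) we may assume $H=G$. By Proposition \ref{prop:tame}, it suffices to show that $\Tot(E/p\sma X^{K_\bullet}_+)$ is $(-1)$-connective for every connective $G$-spectrum $E$ and every prime $p$. By the two reductions, it is enough to prove this for
\[ \Tot\big((E'\sma X^{K'_\bullet}_+)_{hW}\big). \]
Here $K'=K/L$, the group $W$ is a $p$-group, and $E'=(\Phi^LE)/p$ is a connective spectrum with $W$-action. Each homotopy group of $E'$ is killed by $p^2$. So it has a finite filtration whose quotients are $\Fp$-vector spaces with trivial action. For such a vector space $M$, replacing $E'$ by $HM$ gives
\[ \Hom_{\Fp}\big(|C^*((X^{K'_\bullet})_{hW})|,M\big), \]
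since the spaces involved have homology of finite type. This is connective by Lemma \ref{lem:cosimplicial}(1). So the totalization is connective for each Postnikov section of $E'$. Passing to the limit, it is $(-1)$-connective for $E'$ itself.

For (2), let $Y$ run over $p$-finite spaces under $X$, and consider the maps of $G$-spectra
\[ \Tot\Sip X^{K_\bullet}\ra\lim_Y\Tot\Sip Y^{K_\bullet}\longleftarrow\lim_Y\Sip\Map(K,Y). \]
We must show that they are equivalences mod $p$ on all fixed points. Apply the two reductions with $E=\Sph/p$, and then Lemma \ref{lem:postnikov}. All spaces that occur have mod $p$ homology of finite type. So we are left with the $\Fp$-linear duals of the maps
\[ |C^*((X^{K'_\bullet})_{hW})|\longleftarrow\colim_Y|C^*((Y^{K'_\bullet})_{hW})|\ra\colim_YC^*(\Map(K',Y)_{hW}), \]
with $K'=K/L$ and $W$ a $p$-group. We have $\colim_YH^*(Y;\Fp)\cong H^*(X;\Fp)$, because Eilenberg--Mac Lane spaces for $\Fp$ are $p$-finite. By the K\"unneth theorem and the Serre spectral sequence, the left map is an equivalence at each simplicial level. The right map is an equivalence by Lemma \ref{lem:cosimplicial}(2).

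For (3) we use the classical convergence theorem for mapping spaces \cite[4.2]{bousfield}, \cite[6.6]{kuhn}. It says that $\Sip\Map(K',X)\to\Tot\Sip X^{K'_\bullet}$ is an equivalence when $K'$ is finite of dimension at most $d$ and $X$ is $d$-connected. By (1), the geometric $H$-fixed points of our map give this map for $K'=K/H$. So our map is an equivalence on all geometric fixed points, and hence an equivalence of genuine $G$-spectra.
\end{proof}

\end{document}
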